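\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\caW}{\mathcal W}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{question}[prop]{Question}
\newtheorem{case}{Case}

\begin{document}
\title[Bruhat order in the classical types]{The Bruhat order on clans in all classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a non-recursive description of the closure order on the orbits of a symmetric
subgroup $K$, and of its identity component, on the flag variety of any classical group.
For $K$ itself, the order is given by one Bruhat comparison in the Weyl group together with
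two families of inequalities. This yields Wyser's conjecture in types $B$ and $C$, and
supplies the correct statement in type $D$. For the connected groups $SO_p\times SO_q$ and
$SO_{2m}$, some orbits split in two, and we determine exactly which halves are comparable.
In each case we also describe the orbit closures as sets of flags.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected complex reductive group, with flag variety $X$ and Weyl group $W$.
Fix an involution $\theta$ of $G$, and write $K$ for its fixed subgroup and $K^0$ for the
identity component of $K$. Each of these groups has finitely many orbits on $X$, and inclusion
of closures defines the \emph{Bruhat order} on them. For $F\in X$, let $w(F)\in W$ be the
relative position of the Borel subgroup fixing $F$ and its image under $\theta$.

Richardson and Springer \cite{RS90} showed how to compute the Bruhat order recursively, and
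described it directly for $O_N$ and $Sp_N$ in $GL_N$. Wyser \cite[Theorem 1.2]{W16} gave a
direct criterion for $GL_p\times GL_q\subset GL_{p+q}$ in terms of clans. Gandini and Maffei
\cite{GM} extended this to all Hermitian pairs, proving a conjecture of Richardson and Ryan
\cite[Conjecture 5.6.2]{RS93}. Wyser also conjectured that in types $B$ and $C$ the order is
induced from type $A$, and observed that this fails in type $D$ \cite[\S3]{W-GD}. Criteria for
these types are stated in \cite{McG}; we discuss them in Remark \ref{rmk:earlier}.

In the orthogonal cases, all of these statements concern disconnected groups. The order on
$K^0$-orbits is finer information: the order for any group between $K^0$ and its normalizer is
a quotient of it by a finite group. Our aim is to describe the order on $K^0$-orbits for every
classical symmetric pair.

Let $V=V_+\oplus V_-$, where the summands have dimensions $p,q\geq1$. Put $N=p+q$,
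$n=\lfloor N/2\rfloor$ and $a^*=N+1-a$. Let $\theta$ act on $V_\pm$ by $\pm1$, and on $G$ by
conjugation. We first consider the following pairs, with $N\geq3$ when $G=SO(V)$.
\[
\begin{array}{l|l|l|l}
\text{Type} & G & \text{Summands} & K\\ \hline
AIII & GL(V) & & GL_p\times GL_q\\
BDI & SO(V) & V_+\perp V_- & S(O_p\times O_q)\\
CII & Sp(V) & V_+\perp V_- & Sp_p\times Sp_q\\
CI & Sp(V) & V_\pm \text{ Lagrangian} & GL_n\\
DIII & SO(V) & V_\pm\text{ Lagrangian} & GL_n
\end{array}
\]
Points of $X$ are complete flags $F$ in $V$. When $V$ carries a form we require
$F_{N-i}=F_i^\perp$, and in type $D$ we require $F_n$ to lie in a chosen one of the two
families of Lagrangians.

\begin{definition}
A \textbf{clan} is an involution $\gamma\in S_N$ together with a sign $+$ or $-$ on each fixed
point. We write it as a string in which each $2$-cycle is a pair of equal numbers. Let
$\gamma(i;\pm)$ count the signs $\pm$ and the $2$-cycles contained in $[1,i]$. The
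\textbf{clan of a flag} $F$ is the unique $\gamma$ such that, for all $i,j$,
\[
\dim(F_i\cap V_\pm)=\gamma(i;\pm),\qquad
\dim(F_i\cap\theta F_j)=\#\{a\leq j\mid\gamma(a)\leq i\}.\qed
\]
\end{definition}

Let $Q_\gamma$ be the set of flags in $X$ with clan $\gamma$. The nonempty $Q_\gamma$ are the
$K$-orbits, and we consider only these clans. We write $\gamma\leq\tau$ if
$Q_\gamma\subseteq\overline{Q_\tau}$. The value $w_\gamma$ of $w$ on $Q_\gamma$ is the
involution $\gamma$, regarded as an element of $W\subseteq S_N$. The one exception is type
$BDI$ with $p$ and $q$ both odd, where $w_\gamma=\gamma\cdot(n,n+1)$.

\begin{theorem}\label{thm:K}
For each pair in the table, $\gamma\leq\tau$ if and only if
\begin{enumerate}
\item $w_\gamma\leq w_\tau$ in the Bruhat order of $W$; and
\item $\gamma(i;+)\geq\tau(i;+)$ and $\gamma(i;-)\geq\tau(i;-)$ for all $i$.
\end{enumerate}
\end{theorem}

Condition (1) is given by the familiar rank inequalities in types $A$, $B$ and $C$, and by
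Proctor's rank and parity conditions in type $D$ \cite{Pr}, \cite[\S\S8.1--8.2]{BB}. So the only
reason that the order is not induced in type $D$ is that the order on $W$ is not induced.

\begin{corollary}\label{cor:induced}
In types $B$ and $C$, $\overline{Q_\tau}$ is the intersection of $X$ with the closure of the
$GL_p\times GL_q$-orbit with clan $\tau$. Hence the order and the orbit closures are given by
the inequalities of \cite[Theorem 1.2 and Corollary 1.3]{W16}.
\end{corollary}

We now turn to our main results, which concern $K^0$. In the table, $K$ is disconnected only in
type $BDI$, where $K^0=SO_p\times SO_q$ has index $2$. In this type every clan commutes with
$a\mapsto a^*$.

\begin{definition}
A clan $\gamma$ of type $BDI$ is \textbf{split} if it has no $2$-cycle $(a,a^*)$. In that case
$[1,n]$ is partitioned into \textbf{blocks} of three kinds:
\begin{enumerate}
\item \textbf{signs} $a$, where $\gamma(a)=a$;
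\item \textbf{arcs} $(a,b)$, where $a<b\leq n$ and $\gamma(a)=b$;
\item \textbf{crossings} $(a,b)$, where $a<b\leq n$ and $\gamma(a)=b^*$.
\end{enumerate}
Let $\gamma(i;\times)$ be the number of crossings contained in $[1,i]$.\qed
\end{definition}

Split clans exist only if $p$ or $q$ is even, and we then assume that $p$ is even. Each
$F\in Q_\gamma$ has an \emph{adapted basis} $e_1,\dots,e_N$. This means that
$F_i=\langle e_1,\dots,e_i\rangle$, that $(e_a,e_b)=\delta_{a^*,b}$, and that $\theta e_a$ is
$\pm e_a$ if $a$ carries the sign $\pm$, and is $e_{\gamma(a)}$ otherwise. For split $\gamma$, set
\[
L(F)=\langle e_a\mid a+\gamma(a)\leq N\rangle .
\]
This is a $\theta$-stable maximal isotropic subspace, and it depends only on $F$. For any
$\theta$-stable $L$, we write $L_\pm=L\cap V_\pm$. Label the two families of maximal isotropic
subspaces of $V_+$ by $\Z/2$, and let $Q_\gamma^\eps$ be the set of $F\in Q_\gamma$ with $L_+(F)$
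in family $\eps$. The $K^0$-orbits are the $Q_\gamma$ with $\gamma$ not split, and the
$Q_\gamma^\eps$ with $\gamma$ split (Lemma \ref{lem:split}).

A \emph{flip} of a split clan is a block together with a \emph{label} in $(\Z/2)^2$, as allowed
by the next table. Each flip has a \emph{cost} $(c_\times,c_+,c_-)$, which is a triple of
functions of $i\in[1,n]$. Here $[a]$ denotes the function equal to $1$ for $i\geq a$ and to $0$
for $i<a$.
\[
\begin{array}{l|c|c|c|c}
\text{Block}&\text{Label}&c_\times&c_+&c_-\\ \hline
\text{sign $+$ at }a&(1,0)&[a]&[a]&0\\
\text{sign $-$ at }a&(0,1)&[a]&0&[a]\\
\text{arc }(a,b)&(1,0)&[a]&[b]&0\\
\text{arc }(a,b)&(0,1)&[a]&0&[b]\\
\text{arc }(a,b)&(1,1)&[a]+[b]&[b]&[b]\\
\text{crossing }(a,b)&(1,0)\text{ or }(0,1)&[a]&0&0\\
\text{crossing }(a,b)&(1,1)&[a]-[b]&0&0
\end{array}
\]

\begin{theorem}\label{thm:K0}
Let $\gamma$ and $\tau$ be clans of type $BDI$. If one of them is not split, then a given
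$K^0$-orbit in $Q_\gamma$ lies in the closure of a given $K^0$-orbit in $Q_\tau$ if and only if
$\gamma\leq\tau$.

If both are split, then $Q_\gamma^\eps\subseteq\overline{Q_\tau^\delta}$ if and only if
$\gamma\leq\tau$ and there is a set of at most two flips of $\gamma$, on distinct blocks, whose
total label $(\eta_+,\eta_-)$ and total cost $(c_\times,c_+,c_-)$ satisfy the following:
\begin{enumerate}
\item $\eta_+=\eps-\delta$, and if $N$ is even, also
$\eta_++\eta_-\equiv\tau(n;\times)-\gamma(n;\times)\pmod2$;
\item $c_\times(i)\leq\tau(i;\times)-\gamma(i;\times)$ for $1\leq i\leq n$;
\item $c_\pm(i)\leq\gamma(i;\pm)-\tau(i;\pm)$ for $1\leq i\leq n$.
\end{enumerate}
\end{theorem}

For example, take $p=q=4$ and $\tau=12341234$. Its crossings are $(1,4)$ and $(2,3)$, so
$\tau(i;\times)=0,0,1,2$ for $i=1,2,3,4$. If $\gamma={+}{-}{+}{-}{-}{+}{-}{+}$, then both halves
of $Q_\gamma$ lie in $\overline{Q_\tau^\delta}$: for $\eps=\delta$ use no flips, and for
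$\eps\neq\delta$ flip the signs at $3$ and $4$. If $\gamma={+}{+}{-}{-}{-}{-}{+}{+}$, then (2)
forbids flipping a $+$, and only $Q_\gamma^\delta$ lies in $\overline{Q_\tau^\delta}$.

Theorem \ref{thm:K0} will follow from a description of the closures as sets of flags.

\begin{theorem}\label{thm:closure}
Let $\tau$ be split and let $E\in Q_\tau^\delta$. A flag $F$ lies in
$\overline{Q_\tau^\delta}$ if and only if $w(F)\leq w_\tau$ and there is a subspace
$L\in K^0\cdot L(E)$ such that
\begin{equation}\label{eq:witness}
\dim(F_i\cap L)\geq i-\tau(i;\times),\qquad \dim(F_i\cap L_\pm)\geq\tau(i;\pm)
\end{equation}
for $1\leq i\leq n$.
\end{theorem}

The orbits of $Sp_N$ on the flag variety of $SL_N$ are covered by \cite{RS90}. So are those of
$SO_N$ for odd $N$, since they are also $O_N$-orbits. One classical pair remains, namely
$(SL_{2m},SO_{2m})$.

For this pair, the $O_{2m}$-orbit $Q_\gamma$ of an involution $\gamma\in S_{2m}$ consists of the
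flags having a basis with $(e_a,e_b)=\delta_{\gamma(a),b}$. These orbits are ordered by reverse
Bruhat order \cite{RS90}. If $\gamma$ has a fixed point, $Q_\gamma$ is one $SO_{2m}$-orbit.
Otherwise it is a union of two \cite{W-TG}, which we denote $Q_\gamma^\eps$ according to the
family $\eps$ of the Lagrangian
\[
L(F)=\langle e_a\mid a<\gamma(a)\rangle=\sum_i(F_i\cap F_i^\perp).
\]
In this setting, let $\gamma(i;\times)$ count the $2$-cycles contained in $[1,i]$. As in
Theorem \ref{thm:K0}, only the comparison of two split orbits requires a new condition.

\begin{theorem}\label{thm:AI}
Let $\gamma,\tau\in S_{2m}$ be fixed point-free involutions.
\begin{enumerate}
\item $\overline{Q_\tau^\delta}$ is the set of $F\in\overline{Q_\tau}$ for which some Lagrangian
$L$ in family $\delta$ satisfies $\dim(F_i\cap L)\geq i-\tau(i;\times)$ for all $i$.
\item $Q_\gamma^\eps\subseteq\overline{Q_\tau^\delta}$ if and only if $\gamma\geq\tau$ in the
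Bruhat order of $S_{2m}$, and either $\eps=\delta$ or $\gamma$ has a $2$-cycle $(a,b)$, $a<b$,
with $\gamma(i;\times)<\tau(i;\times)$ for all $a\leq i<b$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:earlier}
In type $AIII$, Theorem \ref{thm:K} is a reformulation of Wyser's theorem. In types $CI$ and
$DIII$ it is a reformulation of the theorem of Gandini and Maffei, which also covers
$SO_2\times SO_q$. We include these cases because the same proof handles them.

McGovern's survey \cite[\S3]{McG} states criteria in types $CI$, $CII$ and $BDI$, citing another
work of his which we have not consulted. They consist of Wyser's inequalities and one further
family of inequalities. Corollary \ref{cor:induced} shows that nothing further is needed in
types $B$ and $C$. In type $BDI$ the further inequalities cannot be correct as printed in the
arXiv version. For $p=q=2$ they would place no closed orbit below $1212$, and if reversed they
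would prevent $1212$ from lying below the open orbit $1221$. The criteria there concern
$O_p\times O_q$ and $O_N$, rather than their identity components. To our knowledge, Theorems
\ref{thm:K0}, \ref{thm:closure} and \ref{thm:AI} are new outside the Hermitian cases.\qed
\end{remark}

\begin{remark}
Wyser's conditions involve at most two steps of the flag at a time. No such bound is possible
for connected groups. Take $\tau=(1,2)(3,4)\cdots(2m-1,2m)$ in Theorem \ref{thm:AI}.
Interchanging $e_{2j-1}$ and $e_{2j}$ is an isometry of determinant $-1$ which moves only
$F_{2j-1}$. Hence the distinct orbits $Q_\tau^0$ and $Q_\tau^1$ have the same image in every
variety of partial flags with fewer than $m$ steps.\qed
\end{remark}

We have not found a comparable criterion for the finitely many exceptional pairs which are not
Hermitian.

\begin{question}
Is there a criterion, uniform in the root system, which contains both Theorem \ref{thm:K0} and
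the theorem of Gandini and Maffei?\qed
\end{question}

Section \ref{sec:known} collects the background we need, and the proofs occupy Sections
\ref{sec:K}--\ref{sec:AI}.

\section{Describing the Bruhat order}
All of the proofs use induction along minimal parabolic subgroups, the method of \cite{RS90}
which is also used in \cite{GM}. The plan is as follows.
\begin{enumerate}
\item Lower the larger orbit along a projective line of type $s$.
\item On the line of type $s$ through the given flag, show that each inequality for the lowered
orbit holds either everywhere or at exactly one point.
\item Show that these points agree.
\end{enumerate}
For $K^0$, the additional idea is to choose the auxiliary subspace $L$ by Borel's fixed point
theorem before carrying out (3).

\subsection{Known results on $K$-orbits}\label{sec:known}
For the parametrization of $K$-orbits by clans, see \cite{MO,Y} and
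\cite[Appendix A]{W-thesis}.

Let $s$ be a simple reflection. A \emph{line of type $s$} is a fiber $\ell$ of the projection
$\pi_s:X\to G/P_s$. Let $S\subseteq K^0$ be the identity component of the stabilizer of $\ell$
in $K$. Call a point of $\ell$ \emph{low} if its $S$-orbit is closed. The Borel subgroup fixing
$F\in\ell$ contains a $\theta$-stable maximal torus; let $\alpha_F$ be its simple root of type
$s$ with respect to such a torus. The next statement holds for any symmetric pair.

\begin{theorem}[{\cite[\S4]{RS90}}]\label{thm:lines}
One of the following holds:
\begin{enumerate}
\item[(i)] $S$ is transitive on $\ell$;
\item[(ii)] $S$ fixes one point of $\ell$ and is transitive on the rest;
\item[(iii)] $S$ fixes two points of $\ell$ and is transitive on the rest, and
$\theta\alpha_F=\alpha_F$ at both fixed points.
\end{enumerate}
The elements $w(F)$, for $F\in\ell$, lie in one double coset
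$\langle s\rangle w\langle\theta(s)\rangle$. The point $F$ is low if and only if $w(F)$ is the
minimal element of this double coset.
\end{theorem}

In particular, a point of $\ell$ fixed by a Borel subgroup of $S$ is low, and there are two such
points only in case (iii). Also, if $sw(E)<w(E)$, then the line of type $s$ through $E$ contains
a flag $E'$ with $w(E')<w(E)$.

\begin{lemma}\label{lem:lift}
Let $E$ and $E'$ lie on a line of type $s$, with $w(E')<w(E)$. Let $\ell$ be the line of type
$s$ through a flag $F$ with $w(F)\leq w(E)$.
\begin{enumerate}
\item Every low point $H\in\ell$ satisfies $w(H)\leq w(E')$.
\item If $\ell$ meets $\overline{K^0E'}$, then $F\in\overline{K^0E}$. The same holds with $K$
in place of $K^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{thm:lines}, $E'$ is low and $E$ is not. So $w(H)$ and $w(E')$ are the minimal
elements of the double cosets of $w(F)$ and $w(E)$. Passing to minimal representatives preserves
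Bruhat order (apply \cite[Proposition 2.5.1]{BB} on each side), which gives (1).

The orbit $K^0E$ is dense in the line through $E$, so its closure contains
$\pi_s^{-1}\pi_s(K^0E')$. As $\pi_s$ is a fiber bundle, the closure also contains
$\pi_s^{-1}\pi_s(\overline{K^0E'})$. The same argument applies to $K$.
\end{proof}

For the pairs in the table, a line of type $s_i$ is usually a \emph{pencil}: $F_i$ varies between
fixed $F_{i-1}$ and $F_{i+1}$, and, if there is a form, $F_{N-i}=F_i^\perp$ varies with it.
There are two exceptions. In type $B$, a line of type $s_n$ is the \emph{conic} of isotropic
lines in $F_{n-1}^\perp/F_{n-1}$. In type $D$, let $F^\sharp$ be obtained from $F$ by replacing
$F_n$ with the other Lagrangian containing $F_{n-1}$. Then $\sharp$ is a $G$-equivariant
isomorphism between the two models of $X$, and it interchanges $s_{n-1}$ and $s_n$. It does not
affect the relation $w(F)\leq w(E)$. We prove our theorems for both models at once, and use
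$\sharp$ to avoid $s_n$.

Finally, the set of $F$ with $w(F)\leq w(E)$ is closed. For such $F$, the pair $(F,\theta F)$
lies in the closure of the $G$-orbit of $(E,\theta E)$. Since
$F_i\cap\theta F_i=(F_i\cap V_+)\oplus(F_i\cap V_-)$, it follows that
\begin{equation}\label{eq:sum}
\dim(F_i\cap V_+)+\dim(F_i\cap V_-)\geq\dim(E_i\cap V_+)+\dim(E_i\cap V_-).
\end{equation}

\subsection{The proofs of Theorem \ref{thm:K} and Corollary \ref{cor:induced}}\label{sec:K}
We need two pieces of linear algebra.

\begin{lemma}\label{lem:pencil}
Let $\ell$ be the pencil of type $s_i$ through $F$, and let $A\subseteq V$ be a subspace. Suppose
that $m\leq\dim(F_{i+1}\cap A)$ and $m\leq\dim(F_{i-1}\cap A)+1$. Put
\[
C(A,m)=\{H\in\ell\mid\dim(H_i\cap A)\geq m\}.
\]
Then either $C(A,m)=\ell$, or else $\dim(F_{i-1}\cap A)=m-1$ and $C(A,m)$ is the single point
with $H_i=F_{i-1}+(F_{i+1}\cap A)$.
\end{lemma}
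\begin{proof}
Let $\bar A$ be the image of $F_{i+1}\cap A$ in the plane $F_{i+1}/F_{i-1}$. Then
$\dim(H_i\cap A)$ is $\dim(F_{i-1}\cap A)+1$ if $H_i/F_{i-1}\subseteq\bar A$, and is
$\dim(F_{i-1}\cap A)$ otherwise. If $\dim(F_{i-1}\cap A)<m$, the hypotheses force this dimension
to be $m-1$, and $\bar A$ to be a line or the whole plane.
\end{proof}

\begin{lemma}\label{lem:redundant}
Suppose that $V$ carries a form and that $w(F)\leq w(E)$. If
$\dim(F_i\cap V_\pm)\geq\dim(E_i\cap V_\pm)$ for $i\leq n$, then the same holds for all $i$. In
types $B$ and $D$ it suffices to assume this for $i<n$.
\end{lemma}
\begin{proof}
The first claim follows from the identity
\[
\dim(F_{N-i}\cap V_\pm)=\dim V_\pm-i+\dim(F_i\cap V_\pm^\perp),
\]
since $V_\pm^\perp$ is $V_+$ or $V_-$.

In type $BDI$, put $d_\pm=\dim(F_n\cap V_\pm)$. As $F_n$ has codimension at most $1$ in
$F_{N-n}$, the identity gives $d_+-d_-\in\{p-n,\,p-n-1\}$. So
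$d_+=\lfloor(d_++d_-+p-n)/2\rfloor$, and similarly for $d_-$. The inequalities at $n$ now follow
from \eqref{eq:sum}.

In type $DIII$, the inequalities at $n-1$ give
$\dim(F_n\cap V_\pm)\geq\dim(E_n\cap V_\pm)-1$. The two dimensions have the same parity,
because $F_n$ and $E_n$ are in the same family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
The conditions are necessary by semicontinuity. For the converse, suppose that
$w(F)\leq w(E)$ and $\dim(F_i\cap V_\pm)\geq\dim(E_i\cap V_\pm)$ for all $i$. We show that
$F\in\overline{KE}$ by induction on the length of $w(E)$.

If $w(E)=1$, then $w(F)=1$. The clans of $E$ and $F$ then have the same underlying involution,
and \eqref{eq:sum} is an equality. So all of our inequalities are equalities, and the clans agree.

Otherwise, choose $s_i$ with $s_iw(E)<w(E)$, and choose $E'$ on the line of type $s_i$ through
$E$ with $w(E')<w(E)$. In type $D$ our hypotheses are preserved by $\sharp$, by Lemma
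\ref{lem:redundant}, so we may assume that $i<n$. Let $\ell$ be the line of type $s_i$ through
$F$, and put $m_\pm=\dim(E'_i\cap V_\pm)$. It suffices to find a low point $H\in\ell$ with
$\dim(H_i\cap V_\pm)\geq m_\pm$. Indeed, $(H,E')$ then satisfies the hypotheses by Lemmas
\ref{lem:lift}(1) and \ref{lem:redundant}. So $H\in\overline{KE'}$ by induction, and Lemma
\ref{lem:lift}(2) applies.

If $\ell$ is a conic, any low point will do, by Lemma \ref{lem:redundant}. Suppose that $\ell$ is
a pencil. Since $E'_{i\pm1}=E_{i\pm1}$, Lemma \ref{lem:pencil} applies to the sets
$C_\pm=C(V_\pm,m_\pm)$. They are $S$-stable, so each is either $\ell$ or a single low point. We
are done unless they are two distinct points. But in that case the point $H\in C_+$ has
\[
\dim(H_i\cap V_+)=m_+,\qquad\dim(H_i\cap V_-)=m_--1 .
\]
This contradicts \eqref{eq:sum} for $(H,E')$, because $w(H)\leq w(E')$.
\end{proof}

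\begin{proof}[Proof of Corollary \ref{cor:induced}]
In types $B$ and $C$, the Bruhat order of $W$ is induced from that of $S_N$
\cite[\S8.1]{BB}. So the conditions of Theorem \ref{thm:K} are the same as in type $AIII$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:K0} and \ref{thm:closure}}\label{sec:K0}
Throughout this subsection the type is $BDI$. We begin with the facts about split orbits
asserted in the introduction.

\begin{lemma}\label{lem:split}
Every $F\in Q_\gamma$ has an adapted basis. If $\gamma$ is not split, then $Q_\gamma$ is a single
$K^0$-orbit. If $\gamma$ is split, then $L(F)$ does not depend on the basis, $Q_\gamma^0$ and
$Q_\gamma^1$ are $K^0$-orbits, and for $i\leq n$ we have
\[
\dim(F_i\cap L(F))=i-\gamma(i;\times),\qquad\dim(F_i\cap L_\pm(F))=\gamma(i;\pm).
\]
\end{lemma}
\begin{proof}
Choose a $\theta$-stable maximal torus fixing $F$. Its $N$ eigenlines are permuted by $\theta$
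according to $\gamma$, and rescaling eigenvectors gives an adapted basis. If $(a,a^*)$ is a
$2$-cycle of $\gamma$, then negating $e_a$ and $e_{a^*}$ defines an element of $K\setminus K^0$
which fixes $F$. So $Q_\gamma$ is then a single $K^0$-orbit.

Let $\gamma$ be split, and let $\pi_\pm$ be the projection onto $V_\pm$. The nonzero vectors
$\pi_\pm e_a$ with $a\leq\gamma(a)$ form a basis of $V_\pm$, and those with $a\leq i$ span
$\pi_\pm F_i$. In this basis, $\pi_\pm e_a$ pairs nontrivially only with the vector indexed by
$\gamma(a)^*$. So it lies in the radical of $\pi_\pm F_i$ exactly when $a\leq i<\gamma(a)^*$.
Hence $L_\pm(F)$ is the sum over $i$ of the radicals of the $\pi_\pm F_i$. This is independent of
the basis and $K$-equivariant. Elements of $K\setminus K^0$ interchange the two families in
$V_+$, so $Q_\gamma^0$ and $Q_\gamma^1$ are the two $K^0$-orbits in $Q_\gamma$.

The dimensions are read off from the basis. For $b\leq n$, the vector $e_b$ lies outside $L(F)$
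exactly when $b$ is the larger element of a crossing.
\end{proof}

For $E\in Q_\tau$ with $\tau$ split, call $L\in K^0\cdot L(E)$ a \emph{witness} for $(F,E)$ if
\eqref{eq:witness} holds for $1\leq i\leq n$. By Lemma \ref{lem:split}, the right-hand sides of
\eqref{eq:witness} are $\dim(E_i\cap L(E))$ and $\dim(E_i\cap L_\pm(E))$. Note that
$K^0\cdot L(E)$ is projective. It consists of the sums $L_+\oplus L_-$ with $L_\pm$ maximal
isotropic in $V_\pm$ and in the same family as $L_\pm(E)$. (There is only one family in a space of
odd dimension.)

\begin{lemma}\label{lem:last}
Let $L\in K^0\cdot L(E)$. In \eqref{eq:witness} for $i=n$, the inequalities for $L_\pm$ follow
from the inequality for $L$. If $N$ is even, the inequality for $L$ at $n$ follows from the one at
$n-1$.
\end{lemma}
\begin{proof}
Counting blocks gives $\tau(n;\pm)=\dim L_\pm-\tau(n;\times)$. If $F_n\cap L$ has codimension at
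most $\tau(n;\times)$ in $L$, then the same is true of $F_n\cap L_\pm$ in $L_\pm$. For even $N$,
the inequality at $n-1$ gives $\dim(F_n\cap L)\geq\dim(E_n\cap L(E))-1$, and these two dimensions
have the same parity.
\end{proof}

Next we show that $E$ can be lowered without changing $L(E)$.

\begin{lemma}\label{lem:descent}
Let $E$ have split clan $\tau$, with $w(E)\neq1$. Then one of the following holds.
\begin{enumerate}
\item Some pencil or conic through $E$ contains a flag $E'$ with split clan, such that
$w(E')<w(E)$ and $L(E')=L(E)$.
\item $N$ is even, $E^\sharp$ has split clan, $L(E^\sharp)=L(E)$, and (1) holds for $E^\sharp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $w(E)=\tau$. Fix an adapted basis, so that $e_a\in L(E)$ if and only if $a<\tau(a)^*$.
Reorder the basis by an involution $\sigma$ commuting with $a\mapsto a^*$. The resulting flag has
a split clan with underlying involution $\sigma\tau\sigma$. It has the same $L$, provided that
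$\sigma$ reverses the order of no pair $\{a,\tau(a)^*\}$.

Suppose that $\tau(i)>\tau(i+1)$ for some $i<n$. If $\tau(i)=i+1$, replace $e_i,e_{i+1}$ by
$(e_i\pm e_{i+1})/\sqrt2$, and replace $e_{i^*},e_{(i+1)^*}$ by
$(e_{i^*}\pm e_{(i+1)^*})/\sqrt2$. This turns an arc into two signs and does not change $L$.
Otherwise take $\sigma=s_i=(i,i+1)(i^*,(i+1)^*)$. It could reverse a pair only if
$\tau(i)=(i+1)^*$, and that would give $\tau(i+1)=i^*>\tau(i)$. Since $\tau(i)\neq i+1,i^*$, the
descent $s_i$ does not commute with $\tau$, and so $s_i\tau s_i<\tau$.

It remains to treat $\tau(1)<\dots<\tau(n)$. Then $s_n$ is the only descent of $\tau$, and
$\tau(n)\neq n,n^*$. Take $\sigma=(n,n^*)$. It could reverse a pair only if $\tau(n)=n$. If $N$ is
odd, then $\sigma=s_n$ does not commute with $\tau$, and (1) holds. If $N$ is even, the new flag
is $E^\sharp$. It has the descent $s_{n-1}$, so the preceding paragraph applies to it.
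\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
The pairs $(F,L)$ satisfying \eqref{eq:witness} form a closed $K^0$-stable subset of
$X\times K^0\cdot L(E)$ which contains $(E,L(E))$. Its image in $X$ is closed, so the conditions
are necessary.

Conversely, suppose that $w(F)\leq w(E)$ and that $(F,E)$ has a witness $L$. We show that
$F\in\overline{K^0E}$ by induction on the length of $w(E)$.

If $w(E)=1$, then $w(F)=1$, so both clans consist of signs. The inequalities for $L_\pm$ force
the clans to agree. The inequality for $L$ at $n$ gives $L=F_n=L(F)$. Hence $F\in Q_\tau^\delta$.

Now let $w(E)\neq1$. In case (2) of Lemma \ref{lem:descent}, $L$ is also a witness for
$(F^\sharp,E^\sharp)$, by Lemma \ref{lem:last}. So we may assume that case (1) holds, with $E'$ on
the line of type $s_i$ through $E$. Let $\ell$ be the line of type $s_i$ through $F$. By Lemma
\ref{lem:lift} and induction, it suffices to find a low point $H\in\ell$ such that $(H,E')$ has a
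witness.

Let $\caW$ be the set of $L\in K^0\cdot L(E)$ which satisfy \eqref{eq:witness} at all indices in
$[1,n]$ other than $i$. It is nonempty, projective and $S$-stable. By Borel's fixed point
theorem, we may replace $L$ by a point of $\caW$ fixed by a Borel subgroup $S_1$ of $S$. Since
$L(E')=L(E)$, this $L$ satisfies the inequalities for $(H,E')$ at all indices other than $i$,
for every $H\in\ell$. It remains to arrange the inequalities at $i$.

\begin{case}[$\ell$ is a conic]
Here $i=n$, and
\[
\dim(L\cap F_{n-1}^\perp)=1+\dim(F_{n-1}\cap L^\perp)>\dim(F_{n-1}\cap L).
\]
So the image of $L\cap F_{n-1}^\perp$ in the three-dimensional space $F_{n-1}^\perp/F_{n-1}$ is
nonzero. It is isotropic, so it is a line, and it defines a point $H\in\ell$. This point is fixed
by $S_1$, hence low. Moreover,
\[
\dim(H_n\cap L)\geq\dim(F_{n-1}\cap L)+1\geq\dim(E'_n\cap L(E')).
\]
By Lemma \ref{lem:last}, $L$ is a witness for $(H,E')$.
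\end{case}

\begin{case}[$\ell$ is a pencil]
Here $i<n$. Put $m=\dim(E'_i\cap L(E'))$ and
\[
m_\pm=\dim(E'_i\cap L_\pm(E'))=\dim(E'_i\cap V_\pm).
\]
By the inequalities at $i\pm1$, Lemma \ref{lem:pencil} applies to $C=C(L,m)$ and to
$C_\pm=C(L_\pm,m_\pm)$. Each of these sets is $S_1$-stable, so it is either $\ell$ or a single
low point. If $C$ and one of the $C_\pm$ are both points, then they coincide, because
$L_\pm\subseteq L$. So the three sets have a common low point unless $C_+$ and $C_-$ are two
distinct points. We assume that they are, and derive a contradiction.

Now $S_1$ has two fixed points on $\ell$, so we are in case (iii) of Theorem \ref{thm:lines}. Then
$S$ fixes a flag, so it is solvable, and $S_1=S$. Let $C_+=\{H\}$. Let $\gamma$ be the clan of
$H$, and let $e_1,\dots,e_N$ be an adapted basis for $H$. The condition
$\theta\alpha_H=\alpha_H$ says that either $\gamma$ fixes $i$ and $i+1$, or $\gamma(i)=(i+1)^*$.
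By Lemma \ref{lem:pencil}, there is a vector $y\in L_+\cap H_i$ outside $F_{i-1}$. Thus
$\gamma(i;+)>\gamma(i-1;+)$, which excludes $\gamma(i)>i$. It follows that $i$ is a fixed point of
$\gamma$ with sign $+$. In particular, $e_{i^*}\in V_+$ and $(y,e_{i^*})\neq0$.

We claim that $F_{i-1}\cap V_+\subseteq L$. Given $x\in F_{i-1}\cap V_+$, define
\[
g_t(v)=v+t(v,e_{i^*})\,x-t(v,x)\,e_{i^*}\qquad(t\in\C).
\]
The vectors $x$ and $e_{i^*}$ span an isotropic subspace of $V_+$, so the $g_t$ form a
one-parameter subgroup of $SO(V_+)$. On $F_n$ we have $g_t(v)=v+t(v,e_{i^*})x$. Hence $g_t$ fixes
$F_{i-1}$ pointwise and preserves every subspace between $F_{i-1}$ and $F_n$. It therefore
stabilizes $\ell$, so it lies in $S$ and preserves $L$. Thus $g_1(y)-y=(y,e_{i^*})x$ lies in $L$,
which proves the claim.

The same argument at the point of $C_-$ shows that $F_{i-1}\cap V_-\subseteq L$. Lemma
\ref{lem:pencil} now gives
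\[
\dim(F_{i-1}\cap V_\pm)=\dim(F_{i-1}\cap L_\pm)=m_\pm-1 .
\]
Since $\gamma$ has the sign $+$ at $i$, we get $\dim(H_i\cap V_+)=m_+$ and
$\dim(H_i\cap V_-)=m_--1$. But $H$ is low, so $w(H)\leq w(E')$, and this contradicts
\eqref{eq:sum}.
\end{case}
In both cases we have found the required point $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K0}]
Any containment between closures of $K^0$-orbits implies $\gamma\leq\tau$, so assume that
$\gamma\leq\tau$. Then each $K^0$-orbit in $Q_\gamma$ lies in the closure of some $K^0$-orbit in
$Q_\tau$. An element of $K\setminus K^0$ preserves a non-split orbit and interchanges the halves
of a split one. This proves the first statement.

Now let both clans be split, and fix $F\in Q_\gamma^\eps$ and $E\in Q_\tau^\delta$. By Theorem
\ref{thm:closure}, we must decide whether $(F,E)$ has a witness. Choose an adapted basis for $F$.
For each block $\beta$ of $\gamma$, let $V_\beta$ be the span of the $e_a$ and $e_{a^*}$ with
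$a\in\beta$. Let $D$ be the torus which scales the basis vectors of $V_\beta$ lying in $L(F)$ by
$t_\beta$, scales the other basis vectors of $V_\beta$ by $t_\beta^{-1}$, and fixes $e_{n+1}$ if
$N$ is odd. It is contained in $K^0$ and fixes $F$. The witnesses form a projective $D$-stable
set, so if there is a witness, there is one fixed by $D$.

Each nonzero $V_\beta\cap V_\pm$ is a hyperbolic plane, whose isotropic lines have weights
$t_\beta$ and $t_\beta^{-1}$. The only other weight space in $V_\pm$ is possibly the anisotropic
line $\C e_{n+1}$. So a $D$-fixed, $\theta$-stable, maximal isotropic subspace $L$ amounts to a
choice of one isotropic line in each of these planes. Record the differences between $L$ and
$L(F)$ as a set of flips on distinct blocks. The two coordinates of a label say whether the line
is changed in $V_+$ and in $V_-$. The changes are:
\[
\begin{array}{ll}
\text{sign at }a: & e_a\ \leadsto\ e_{a^*},\\
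\text{arc }(a,b): & e_a\pm e_b\ \leadsto\ e_{a^*}\pm e_{b^*},\\
\text{crossing }(a,b): & e_a\pm e_{b^*}\ \leadsto\ e_b\pm e_{a^*}.
\end{array}
\]

Intersections with $F_i$ may be computed separately in each $V_\beta$. Consider
$\dim(F_i\cap L\cap V_\beta)$ as a function of $i\leq n$. According as zero, one or two lines are
changed, it equals
\begin{itemize}
\item $[a]$ or $0$, for a sign;
\item $[a]+[b]$, $[b]$ or $0$, for an arc;
\item $[a]$, $0$ or $[b]$, for a crossing.
\end{itemize}
The contribution of an unchanged line to $\dim(F_i\cap L_\pm)$ is $[a]$ for a sign, $[b]$ for an
arc, and $0$ for a crossing. A changed line contributes $0$. Comparing with the table of costs,
we obtain
\[
\dim(F_i\cap L)=i-\gamma(i;\times)-c_\times(i),\qquad
\dim(F_i\cap L_\pm)=\gamma(i;\pm)-c_\pm(i).
\]
So \eqref{eq:witness} is equivalent to conditions (2) and (3).

Each change of a line in $V_+$ changes the family of $L_+$. So $L_+$ and $L_+(E)$ are in the same
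family exactly when $\eta_+=\eps-\delta$. For odd $N$, this is the condition for
$L\in K^0\cdot L(E)$. For even $N$, we need in addition that $L$ and $L(E)$ be in the same family
of Lagrangians of $V$. Relative to the common family of $F_n$ and $E_n$, their families are
$\gamma(n;\times)+\eta_++\eta_-$ and $\tau(n;\times)$ modulo $2$. Thus condition (1) is equivalent
to $L\in K^0\cdot L(E)$.

Finally, among any three elements of $(\Z/2)^2$, some nonempty subcollection sums to zero. All
costs are nonnegative, so we may delete such flips until at most two remain.
\end{proof}

\subsection{The proof of Theorem \ref{thm:AI}}\label{sec:AI}
For $(SL_{2m},SO_{2m})$ we have $(\theta F)_i=F_{2m-i}^\perp$. So $w(F)=\gamma w_0$ for
$F\in Q_\gamma$, and $F\in\overline{Q_\tau}$ if and only if $w(F)\leq\tau w_0$. Every line is a
pencil, and Lemmas \ref{lem:lift} and \ref{lem:pencil} apply.

\begin{proof}[Proof of Theorem \ref{thm:AI}]
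Let $E\in Q_\tau^\delta$. Then $\dim(E_i\cap L(E))=i-\tau(i;\times)$, so the conditions in (1) are
necessary, as in the proof of Theorem \ref{thm:closure}. For sufficiency, we use induction on the
length of $\tau w_0$. If $\tau=w_0$, then $F\in Q_{w_0}$, and the inequality at $m$ gives
$L=F_m=L(F)$. So $F\in Q_\tau^\delta$.

Otherwise, choose $i$ with $\tau(i)<\tau(i+1)$, and let $E'$ be obtained from $E$ by interchanging
$e_i$ and $e_{i+1}$. Since $\tau$ has no fixed points and $(i,i+1)$ is not one of its cycles, we
have $s_i\tau s_i>\tau$ and $L(E')=L(E)$. In particular $w(E')<w(E)$. Let $\ell$ be the pencil of
type $s_i$ through $F$. Among the Lagrangians in family $\delta$ which satisfy the inequalities at
all indices other than $i$, choose $L$ fixed by a Borel subgroup of $S$. By Lemma
\ref{lem:pencil}, the set $C(L,\dim(E'_i\cap L(E')))$ is either $\ell$ or a point fixed by that
subgroup. In either case it contains a low point $H$. By Lemma \ref{lem:lift}(1) and induction,
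$H\in\overline{KE'}$. Lemma \ref{lem:lift}(2) then gives (1).

For (2), let $F\in Q_\gamma^\eps$, with $\gamma\geq\tau$. Then
$\gamma(i;\times)\leq\tau(i;\times)$ for all $i$, since these numbers are half the ranks of the
form on $F_i$ and on $E_i$. We may take the Lagrangian in (1) to be fixed by the torus which
scales $e_a$ and $e_b$ inversely for each $2$-cycle $(a,b)$ of $\gamma$. Such a Lagrangian is
obtained from $L(F)$ by replacing $e_a$ with $e_b$ for some set of $2$-cycles $(a,b)$, $a<b$. Each
replacement changes the family. It also lowers $\dim(F_i\cap L)$ by $1$ for $a\leq i<b$, and
leaves the other dimensions unchanged. So we need no replacement if $\eps=\delta$, and we may use
exactly one if $\eps\neq\delta$. This is the stated condition.
\end{proof}

\end{document}
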